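\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\id}{{\rm id}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\re}{{\rm e}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newenvironment{prf}{{\noindent \textbf{Proof:} }}{\hfill $\Box$\medskip}

\begin{document}

\title{A characterization of the numerical indices of iterated duals}
\author{Claude}
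\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We determine all possible behaviours of the numerical index along the successive duals of a Banach space.
A sequence equals $(n(X), n(X^*), n(X^{**}), \dots)$ for some Banach space $X$ if and only if it is non-increasing and lies in $[0,1]$ (real case) or in $[1/\re,1]$ (complex case), and $X$ can then be chosen separable.
The lower estimates come from norming families of geometric unitaries.
We also show that every non-reflexive Banach space has an equivalent norm for which $n(X)$ is as close to $1$ as we wish while $n(X^*)\leq 1/\re$.
This answers in the negative the three problems on duality posed by Kadets, Mart\'in and Pay\'a in 2006, which concern the Radon--Nikod\'ym property and preduals.
In the appendix, we prove that every Banach space of dimension greater than one can be renormed to have any admissible numerical index below $1$.
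\end{abstract}

\section{Introduction}

Let $X$ be a non-zero Banach space over $\K = \mathbb{R}$ or $\mathbb{C}$.
The \emph{numerical radius} of an operator $T\in \CL(X)$ and the \emph{numerical index} of $X$ are
$$v(T) := \sup\{|f(Tx)|: \|x\| = \|f\| = f(x) = 1\}, \qquad n(X) := \inf\{v(T): \|T\| = 1\}.$$
Put $\nu := 0$ in the real case and $\nu := 1/\re$ in the complex case.
The values of the numerical index fill the interval $[\nu,1]$, and each of them occurs in dimension two (see \cite{DMPW}).
Since $v(T^*) = v(T)$, one has
\begin{equation}
\label{chain}
n(X)\ \geq\ n(X^*)\ \geq\ n(X^{**})\ \geq\ \cdots.
\end{equation}

\medskip

Whether the first inequality can be strict was unknown from the early seventies until Boyko, Kadets, Mart\'in and Werner \cite{BKMW} found spaces with $n(X) = 1$ and $n(X^*) = \nu$.
They also proved that $n(X) = 1$ implies $n(X^*) = 1$ when $X$ has the Radon--Nikod\'ym property.
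The survey \cite[Problems 8, 9 and 10]{KMP} then asked the following.
\begin{enumerate}
\item[\rm I.] Does every dual space $Y$ have a predual $X$ with $n(X) = n(Y)$?
\item[\rm II.] Is $n(X) = n(X^*)$ whenever $X$ has the Radon--Nikod\'ym property?
\item[\rm III.] Is $n(X) = n(X^*)$ whenever $X$ is the unique isometric predual of $X^*$?
\end{enumerate}
The closest later work known to us is that of Mart\'in \cite{Mar}.
He obtained $n(X) = n(X^*)$ for $L$-embedded spaces, and showed that a space containing $\ell_\infty$ or a complemented copy of $c_0$ can be renormed so that $n(X^*) < n(X)$.
To our knowledge, the three problems have remained open, and no inequality in \eqref{chain} beyond the first was known to be strict for any space.

\medskip

We will show that \eqref{chain} is the only constraint: every non-increasing sequence in $[\nu,1]$ is realized by a separable Banach space (Theorem \ref{main}).
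We will also show that every non-reflexive space can be renormed so that $n(X)$ is close to $1$ and $n(X^*)\leq 1/\re$ (Theorem \ref{renorm}).
This characterizes reflexivity and gives negative answers to I, II and III.

\medskip

Our starting point is the idea with which Huang and Ng \cite{HN} characterized unital operator spaces: a norm one element behaves like an identity when its states recover the norm.
They showed that the matricial constant measuring this is unchanged on passing to the bidual and does not decrease in quotients by proper complete $M$-ideals.
We apply the scalar constant to functionals on $X$.
A norming family of functionals which behave like identities bounds $n(X)$ from below.
Such a family may cease to be norming in a higher dual, and our task is to prescribe when this happens and by how much.
The loss is located in a quotient by an $M$-ideal.

\medskip

Three other ideas are borrowed.
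Concealing a quotient with small numerical index behind a rich subspace of $C(K)$ comes from \cite{BKMW}.
To postpone its appearance, we iterate the James--Lindenstrauss construction \cite{Lin} (for iterates of $W\mapsto W^{**}/W$, see \cite{DJL}).
Our renormings have Lindenstrauss' property $\beta$, whose use for the numerical index is due to Finet, Mart\'in and Pay\'a \cite{FMP}.
The systems needed for them are built in the appendix.

\medskip

Let us now fix the terminology, which follows \cite{HN}.
For a norm one element $u$ of a normed space $V$, put
$$\CS(V;u) := \{\varphi\in V^*: \|\varphi\| = 1 = \varphi(u)\}, \qquad n(V;u) := \inf_{\|x\| = 1}\ \sup_{\varphi\in \CS(V;u)} |\varphi(x)|.$$
One calls $u$ a \emph{geometric unitary} if $n(V;u) > 0$, and a \emph{strict} one if $n(V;u) = 1$.
The next result is a reformulation of known arguments (compare \cite{FMP} and \cite[Section 3]{KMP}).

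\begin{prop}
\label{unit}
Let $X$ be a Banach space.

\smnoind
(a) Suppose that $\mathcal{F}$ is a set of norm one functionals with $n(X^*;f)\geq a$ $(f\in \mathcal{F})$ and $\sup_{f\in \mathcal{F}} |f(x)| \geq c\|x\|$ $(x\in X)$, where $a,c\geq 0$.
Then $n(X)\geq ac$.

\smnoind
(b) Let $Z$ be either $X$ or $X^{**}$.
Suppose that $f\in X^*$ and that $p$ is a seminorm with $\|z\| = \max\{|\langle z,f\rangle|, p(z)\}$ $(z\in Z)$.
If some $\chi\in Z$ satisfies $\langle \chi,f\rangle = 1$ and $p(\chi)\leq \rho < 1$, then $\|f\| = 1$ and $n(X^*;f)\geq \frac{1-\rho}{1+\rho}$.
\end{prop}
\begin{prf}
(a) For $T\in \CL(X)$ and $f\in \mathcal{F}$, we have
$$a\|T^*f\|\ \leq\ \sup\{|\varphi(T^*f)|: \varphi\in \CS(X^*;f)\}\ \leq\ v(T^*)\ =\ v(T),$$
and $\sup_{f\in \mathcal{F}}\|T^*f\|\geq c\|T\|$.

\smnoind
(b) Clearly $\|f\| = 1$.
Let $a := \frac{1-\rho}{1+\rho}$, and take $z\in Z$ with $\|z\|\leq 1$.
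For $|\theta| = 1$, set $z_\theta := az + (\theta - a\langle z,f\rangle)\chi$.
Then $\langle z_\theta,f\rangle = \theta$ and $p(z_\theta)\leq a + (1+a)\rho = 1$, so $\bar\theta z_\theta\in \CS(X^*;f)$.
Since $az$ is a convex combination of two of the $z_\theta$, the estimate follows.
\end{prf}

For upper estimates we use the formula $v(T) = \max_{|\theta| = 1}\lim_{t\downarrow 0}(\|\id + t\theta T\| - 1)/t$ (see \cite[\S 9]{BD}).
It shows that, for operators $S$ and $T$ on possibly different spaces,
\begin{equation}
\label{lumer}
\|\id + tS\|\leq \max\{\|\id + tT\|, 1 + c|t|\} \ \ (t\in \K) \quad \Longrightarrow \quad v(S)\leq \max\{v(T), c\}.
\end{equation}

\section{Exhaustions of a norm}

To work in all the duals at once, we need some rules for extending seminorms.

\begin{ntn}
\rm
We write $W^{(k)}$ for the $k$th dual of $W$ and set $W^{[j]} := W^{(2j)}$.
Likewise, $T^{[j]}$ is the $2j$th adjoint of an operator $T$.
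All operators and seminorms are continuous, and a sequence of seminorms is \emph{bounded} if it is dominated by one multiple of the norm.
For a seminorm $p$ on $W$, we put $p^{[0]} := p$,
$$p^{[1]}(z)\ :=\ \sup\{|z(f)|: f\in W^*; |f|\leq p\} \qquad (z\in W^{**})$$
and $p^{[j+1]} := (p^{[j]})^{[1]}$.
\end{ntn}

\begin{rem}
\label{calc}
\rm
(a) The seminorm $p^{[1]}$ extends $p$ and is weak$^*$-lower semicontinuous.
Every seminorm has the form $p = \|T(\cdot)\|$, and then $p^{[1]} = \|T^{**}(\cdot)\|$ by the Hahn--Banach theorem.
Hence $p\mapsto p^{[1]}$ preserves inequalities, finite maxima and finite $\ell_2$-sums, and $(p\circ R)^{[1]} = p^{[1]}\circ R^{**}$ for every operator $R$.
Moreover, $\dist(\cdot,Y)^{[1]} = \dist(\cdot,Y^{\bot\bot})$ for every closed subspace $Y$.
We use these rules freely.

\smnoind
(b) If $K$ is compact Hausdorff, then $C(K)^{**}$ is again an algebra $C(\Omega)$.
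It contains $C(K)$ as a unital subalgebra, and its product is separately weak$^*$-continuous.
A Borel set $B\subseteq K$ defines an idempotent $1_B\in C(K)^{**}$, and $(z1_B)(\mu) = z(\mu|_B)$ for $z\in C(K)^{**}$ and $\mu\in C(K)^*$.
If $(B_i)$ is a countable Borel partition of $B$, then $\|z1_B\| = \sup_i\|z1_{B_i}\|$.
If $B$ is closed and $p(y) = \sup_B|y|$, then $p^{[1]}(z) = \|z1_B\|$.
\end{rem}

\begin{lem}
\label{ext}
(a) For a bounded sequence $(p_n)$ of seminorms on $W$,
$$\big(\sup\nolimits_n p_n\big)^{[1]}\ =\ \max\big\{\sup\nolimits_n p_n^{[1]},\ (\limsup\nolimits_n p_n)^{[1]}\big\}.$$

\smnoind
(b) Let $D: W\to C(K)$ be an operator, and let $p$ and $q$ be seminorms with $p(a\,Dw)\leq \|a\|q(w)$ $(a\in C(K); w\in W)$.
Then $p^{[j]}(a\,D^{[j]}w)\leq \|a\|q^{[j]}(w)$ for all $j$, all $a\in C(K)^{[j]}$ and all $w\in W^{[j]}$.
\end{lem}
\begin{prf}
(a) Write $p_n = \|T_n(\cdot)\|$ with $T_n: W\to \ell_\infty(\Gamma)$, and let $T := (T_n)$ map $W$ into $\ell_\infty(\N\times\Gamma) = C(K)$.
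Let $K_n$ be the clopen set corresponding to $\{n\}\times\Gamma$, and let $K_\infty := K\setminus\bigcup_n K_n$.
Then $\limsup_n p_n(w) = \sup_{K_\infty}|Tw|$.
Now apply Remark \ref{calc}(b) to $T^{**}z$ and to this partition of $K$ into closed sets.

\smnoind
(b) It suffices to treat $j = 1$.
For $a\in C(K)$, the inequality follows from Remark \ref{calc}(a).
A general $a$ is the weak$^*$-limit of elements of $C(K)$ of norm at most $\|a\|$, and $p^{[1]}$ is weak$^*$-lower semicontinuous.
\end{prf}

\subsection{Definition and a transfer theorem}

\begin{defn}
An \emph{exhaustion} of a non-zero Banach space $W$ is an increasing sequence $(\sigma_n)_{n\geq 1}$ of seminorms whose supremum is the norm.
For such a sequence, we set
$$s_j(w)\ :=\ \sup\nolimits_n \sigma_n^{[j]}(w) \qquad (j\geq 0; w\in W^{[j]}).$$
For $j\geq 1$, an operator $S$ on $W^{[j]}$ is \emph{$c$-small} if it is weak$^*$-continuous, has finite rank, and satisfies
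$$\|S\| = 1, \qquad v(S)\leq c, \qquad s_j(Sw)\leq c\|w\| \quad (w\in W^{[j]}).$$
\end{defn}

Thus $s_0$ is the norm of $W$, whereas $s_j$ may be smaller than the norm of $W^{[j]}$.
The following theorem converts this defect into a value of the numerical index.

\begin{thm}
\label{transfer}
Let $(\sigma_n)$ be an exhaustion of a separable Banach space $W$.
There is a separable Banach space $X$ such that the following hold for all $j\geq 0$ and $c\in [0,1]$.

\smnoind
(a) If $s_j\geq c\|\cdot\|$ on $W^{[j]}$, then $n(X^{(2j)})\geq c$.

\smnoind
(b) If there is a $c$-small operator on $W^{[j+1]}$, then $n(X^{(2j+1)})\leq c$.

\smnoind
If $W$ is a dual space and every $\sigma_n$ is weak$^*$-lower semicontinuous, then there is also a space $X$ satisfying (a) and (b) which is the dual of a separable space.
\end{thm}
\begin{prf}
We treat the two assertions together, and call them the \emph{separable case} and the \emph{dual case}.

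\smnoind
\emph{Step 1: the space.}
Let $\CM$ be $C([0,1]^2)$ in the separable case and $L_\infty([0,1]^2)$ in the dual case.
Let $\CA\subseteq \CM$ consist of the functions of the first variable, and let $\E: \CM\to \CA$ be integration in the second variable.
The norm $|h|_1 := \|\E|h|\|$ satisfies
$$\|\E h\|\leq |h|_1\leq \|h\|, \qquad |ah|_1\leq \|a\|\,|h|_1, \qquad |h - \E h|_1\leq 2|h|_1 \qquad (a,h\in \CM).$$
For a sequence $\eta = (\eta_n)_{n\geq 1}$ in $\CM$, put $\beta(\eta) := (\sum_n|\eta_n|_1^2)^{1/2}$.
Call $\eta$ \emph{admissible} if it is bounded, $\beta(\eta) < \infty$ and, in the separable case, $\|\eta_n\|\to 0$.
The admissible sequences with $\E\eta_n = 0$ for all $n$ form a Banach space $\CN$ under the norm $\max\{\sup_n\|\eta_n\|, \beta(\eta)\}$.
We choose operators $T_n: W\to \CA$ and $J: \CN\to \CA$ with
$$\|T_nw\| = \sigma_n(w) \qquad {\rm and} \qquad \|J\eta\| = \beta(\eta).$$
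In the separable case, $\CN$ is separable, and the Banach--Mazur theorem provides them.

In the dual case, each $\sigma_n$ is a supremum of moduli of weak$^*$-continuous functionals.
So is the function $\beta$ on $\ell_\infty(\CM)$, because $|h|_1$ is the supremum of $|\iint h(s,t)a(s,t)k(s)\,ds\,dt|$ over $\|a\|_\infty\leq 1$ and $\|k\|_{L_1}\leq 1$.
The preduals being separable, a sequence $(\ell_i)$ of functionals suffices each time.
We fix disjoint intervals $I_i\subseteq [0,1]$ of positive length and take each of $T_n$ and $J$ of the form $\sum_i \ell_i(\cdot)1_{I_i\times[0,1]}$.
These maps are weak$^*$-continuous on bounded subsets of $W$ and of $\CN$ respectively.

Let $\CC$ be the algebra of bounded sequences $(x_n)_{n\geq 0}$ in $\CM$, with the supremum norm, and define
$$X\ :=\ \{(\psi, T_1w + \eta_1, T_2w + \eta_2, \dots): w\in W; \eta\in \CN; \psi\in \CM; \E\psi = J\eta\}\ \subseteq\ \CC.$$
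If $x\in X$ is written in this way, then $T_nw = \E x_n$ for $n\geq 1$.
Hence $\|w\|\leq \|x\|$, $\sup_n\|\eta_n\|\leq 2\|x\|$ and $\beta(\eta)\leq \|x\|$.
It follows that $X$ is isomorphic to $W\oplus \CN\oplus \ker\E$, so it is complete, and it is separable in the separable case.
In the dual case, these bounds show that every net in the unit ball of $X$ has a subnet along which $w$, $\eta$ and $\psi$ converge weak$^*$, and the conditions defining $X$ pass to the limit.
By the Krein--\v{S}mulian theorem, $X$ is weak$^*$-closed in $\CC$.
It is therefore the dual of a quotient of the separable space $\ell_1(L_1([0,1]^2))$.

\smnoind
\emph{Step 2: relations that persist in all even duals.}
Let $e_n\in \CC$ be the idempotent of the $n$th coordinate, and let $u_N := 1 - e_0 - \dots - e_N$.
We let $\E$ act coordinatewise on $\CC$.
For $x\in X$ as above and for $w'\in W$, set
$$Px := w, \qquad Dx := (0,\eta_1,\eta_2,\dots), \qquad Lw' := (0,T_1w',T_2w',\dots)\in X,$$
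and $\beta_N(x) := (\sum_{n>N}|\eta_n|_1^2)^{1/2}$.
Then
\begin{equation}
\label{alg}
u_0x = LPx + Dx, \qquad PL = \id_W, \qquad \E L = L, \qquad e_0L = 0.
\end{equation}
For $n\geq 1$ and $N\geq 0$ we also have
\begin{equation}
\label{norms}
\sigma_n(Px)\leq \|e_nx\|, \qquad \|e_nLw\| = \sigma_n(w), \qquad \|u_NLw\| = \|w\|,
\end{equation}
where the last equality holds because $(\sigma_n)$ is increasing.

If $b = (b_n)_{n\geq 1}$ is admissible, then $\eta := (b_n - \E b_n)_n\in \CN$, and $(J\eta,\eta)\in X$ is within $2\beta(b)$ of $(0,b)$.
Furthermore, $(h - \E h)e_0\in X$ for $h\in \CM$.
Consequently, for $a\in \CC$, $h\in \CM$, $x\in X$ and $n,N\geq 0$,
\begin{equation}
\label{peak}
\dist(a\,he_n, X)\ \leq\ 2\|a\|\,|h|_1,
\end{equation}
\begin{equation}
\label{tail}
\dist(a\,u_NDx, X)\ \leq\ 2\|a\|\beta_N(x), \qquad \|\E(a\,u_NDx)\|\ \leq\ \|a\|\beta_N(x).
\end{equation}
By Remark \ref{calc} and Lemma \ref{ext}(b), the relations \eqref{alg}--\eqref{tail} remain true for $a\in \CC^{[j]}$, $x\in X^{[j]}\subseteq \CC^{[j]}$ and $w\in W^{[j]}$, once $X$, the operators and the seminorms are given the superscript $[j]$.
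We omit this superscript on operators and seminorms for the rest of the proof.
Note that
\begin{equation}
\label{null}
\lim\nolimits_N \beta_N(y) = 0 \qquad (y\in X^{[j]}).
\end{equation}
Indeed, $\beta_N$ is the norm of the $N$th tail of an operator from $X$ into $\ell_2(G)$, where $G$ is the completion of $(\CM,|\cdot|_1)$, and $\ell_2(G)^{[j]} = \ell_2(G^{[j]})$.

\smnoind
\emph{Step 3: geometric unitaries.}
Fix $j$, and write $Y := X^{[j]}\subseteq \CC^{[j]} = C(\Omega)$.
Consider the open sets
$$U\ :=\ \bigcup_{n\geq 0}\{\omega: e_n(\omega) = 1\} \qquad {\rm and} \qquad O\ :=\ U\cup \bigcup_{y\in Y}\{\omega: (Dy)(\omega)\neq 0\}.$$
Let $\mu$ be a measure on $\Omega$ which annihilates $Y$.
Taking the supremum over $\|a\|\leq 1$ in \eqref{peak}, we get $\int|he_n|\,d|\mu|\leq 2|h|_1\|\mu\|$.
Given $\epsilon > 0$, choose continuous functions $h_1,\dots,h_r$ of the second variable with $|h_i|_1\leq \epsilon$ and $\prod_i(1 - h_i) = 0$.
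If $e_n(\omega) = 1$, then $(h_ie_n)(\omega) = 1$ for some $i$, and so $|\mu|(\{\omega\})\leq 2\epsilon\|\mu\|$.
Thus $\mu$ has no atom in $U$.

Since $u_N = 1$ outside $U$, it follows in the same way from \eqref{tail} and \eqref{null} that $\int_{\Omega\setminus U}|Dy|\,d|\mu| = 0$ for all $y\in Y$.
Every compact subset of $O\setminus U$ is covered by finitely many of the sets $\{Dy\neq 0\}$.
Hence, by regularity,
\begin{equation}
\label{nocharge}
|\mu|(O\setminus U) = 0 \qquad (\mu\in Y^\bot).
\end{equation}
For each $\omega\in O$, the idempotent $\chi := 1_{\{\omega\}}$ therefore belongs to $Y^{\bot\bot} = Y^{**}$.
Proposition \ref{unit}(b), with $p(z) = \|z(1-\chi)\|$ and $\rho = 0$, shows that evaluation at $\omega$ is a strict geometric unitary of $Y^*$.

\smnoind
\emph{Step 4: the remaining points.}
We claim that
\begin{equation}
\label{rest}
\sup\nolimits_{\Omega\setminus O}|y|\ =\ \|Py\| \qquad (y\in Y).
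\end{equation}
Let $w := Py$.
By \eqref{alg}, $y = Lw$ on $\Omega\setminus O$, which gives ``$\leq$''.
By the last equality in \eqref{norms} and compactness, there is $\omega\notin U$ with $|(Lw)(\omega)| = \|w\|$.
The functional $b\mapsto (\E b)(\omega)$ is unital and contractive, so it is a probability measure $\mu_\omega$.
As $\E e_n = e_n$, we have $\mu_\omega(U) = 0$.
The second inequality in \eqref{tail} gives $\mu_\omega(O\setminus U) = 0$, by the argument for \eqref{nocharge}.
Since $\int Lw\,d\mu_\omega = (Lw)(\omega)$, the claim follows.

Suppose now that $s_j\geq c\|\cdot\|$.
By \eqref{norms},
$$c\|Py\|\ \leq\ s_j(Py)\ \leq\ \sup\nolimits_U|y| \qquad (y\in Y).$$
Together with \eqref{rest}, this gives $\sup_O|y|\geq c\|y\|$.
Part (a) follows from Step 3 and Proposition \ref{unit}(a).

\smnoind
\emph{Step 5: lifting an operator.}
By \eqref{rest} and Remark \ref{calc}, we have $\|z1_{\Omega\setminus O}\| = \|Pz\|$ for $z\in Y^{**}$, and hence
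\begin{equation}
\label{split}
\|z\|\ =\ \max\{\|z1_O\|, \|Pz\|\} \qquad (z\in Y^{**}).
\end{equation}
By \eqref{nocharge}, every element of $C(\Omega)^{**}1_{O\setminus U}$ belongs to $Y^{**}$, and it is annihilated by $P$ because its product with $1_{\Omega\setminus O}$ is zero.
Therefore
$$\Lambda w\ :=\ (Lw)(1 - 1_{O\setminus U}) \qquad (w\in W^{[j+1]})$$
defines an operator into $Y^{**}$ with $P\Lambda = \id$ and
$$\|(\Lambda w)1_O\|\ =\ \sup\nolimits_n\|e_nLw\|\ =\ s_{j+1}(w)\ \leq\ \|w\|.$$
In particular, $\Lambda$ is an isometry.
If $S$ is $c$-small on $W^{[j+1]}$, then $\tilde S := \Lambda SP$ has norm one, $P\tilde S = SP$ and $\|(\tilde Sz)1_O\|\leq c\|z\|$.
By \eqref{split},
$$\|\id + t\tilde S\|\ \leq\ \max\{1 + c|t|, \|\id + tS\|\} \qquad (t\in \K),$$
and so $v(\tilde S)\leq c$ by \eqref{lumer}.
Finally, $SP$ is weak$^*$-continuous and of finite rank, hence so is $\tilde S$.
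Thus $\tilde S$ is the adjoint of an operator on $Y^* = X^{(2j+1)}$, which proves (b).
\end{prf}

\subsection{Exhaustions with prescribed defects}

We shall use the norm
$$\Phi(\alpha_1,\alpha_2)\ :=\ \sup\nolimits_{t\geq 0}\ \re^{-t/\re}(t|\alpha_1| + |\alpha_2|)$$
on $\K^2$, a version of the classical example with numerical index $1/\re$ (see \cite{Gli}).
It is non-decreasing in $|\alpha_1|$ and $|\alpha_2|$, and
\begin{equation}
\label{shear}
\Phi(1,0) = \Phi(0,1) = 1, \qquad \Phi(\alpha_1, |\alpha_2| + r|\alpha_1|)\leq \re^{r/\re}\Phi(\alpha_1,\alpha_2) \quad (r\geq 0).
\end{equation}
In the complex case, let $F := (\mathbb{C}^2,\Phi)$ and $A(\alpha_1,\alpha_2) := (0,\alpha_1)$.
In the real case, let $F$ be the Euclidean plane and $A$ the rotation through a right angle.
In both cases, $\|A\| = 1$ and $v(A)\leq \nu$.

\medskip

Lindenstrauss \cite{Lin} proved that every separable real Banach space is isomorphic to $W^{**}/W$ for some separable Banach space $W$.
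In the complex case, we only need this for spaces isomorphic to complexifications, and there it follows by complexifying $W$.
The next lemma uses this theorem to produce seminorms which tend to zero pointwise in all the even duals before a given one.

\begin{lem}
\label{tower}
For each $m\geq 0$, there are a separable Banach space $W$, a bounded sequence $(\tau_n)$ of seminorms on $W$, and operators $\zeta: W^{[m]}\to F$ and $\xi: F\to W^{[m+1]}$ such that, with $\lambda_j := \limsup_n\tau_n^{[j]}$,

\smnoind
(i) $\lambda_j = 0$ for $j < m$, and $\lambda_m = \|\zeta(\cdot)\|$;

\smnoind
(ii) $\zeta^{**}\xi = \id_F$, and $\tau_n^{[m+1]}\circ\xi = 0$ for all $n$.

\smnoind
If $m\geq 1$, then $W^{**}$ is separable as well.
\end{lem}
\begin{prf}
For $m = 0$, let $W$ be the space of convergent sequences in $F$, with $\tau_n(w) := \|w_n\|$ and $\zeta w := \lim_n w_n$.
Let $\xi u$ be the weak$^*$-limit of the vectors $(0,\dots,0,u,u,\dots)$ as the number of zeros tends to infinity.

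Suppose that $(Y,(\tau_n),\zeta,\xi)$ has the required properties for $m$.
Choose a separable space $W$ and a surjective operator $Q: W^{**}\to Y$ with kernel $W$.
Then $W^{**}$ has a dense sequence $(z_l)$, and $\tau_n\circ Q\leq C\|\cdot\|$ for some constant $C$.
For each $n$, the Hahn--Banach theorem gives $g_{n,i}\in W^{***}$ $(i\in \N)$ such that $|g_{n,i}|\leq \tau_n\circ Q$ and, for each $l$, $g_{n,i}(z_l) = \tau_n(Qz_l)$ for infinitely many $i$.
Thus
$$\sup\nolimits_i|g_{n,i}|\ =\ \limsup\nolimits_i|g_{n,i}|\ =\ \tau_n\circ Q.$$
By Goldstine's theorem, there are $f_{n,i}\in W^*$ with $\|f_{n,i}\|\leq C$ and $|z_l(f_{n,i}) - g_{n,i}(z_l)|\leq 1/(n+i)$ for $l\leq n+i$.
Hence
\begin{equation}
\label{approx}
z(f_{n,i}) - g_{n,i}(z)\to 0 \quad {\rm as}\ n+i\to\infty \qquad (z\in W^{**}).
\end{equation}
Define $\hat\tau_n(w) := \sup_i|f_{n,i}(w)|$ on $W$, and put $\hat\lambda_j := \limsup_n\hat\tau_n^{[j]}$.

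By \eqref{approx}, $\limsup_i|z(f_{n,i})| = \tau_n(Qz)$, which vanishes on $W$.
Lemma \ref{ext}(a) therefore gives $\hat\tau_n^{[1]}(z) = \sup_i|z(f_{n,i})|$.
Using \eqref{approx} again, we obtain $\hat\lambda_1 = \lambda_0\circ Q$, and so $\hat\lambda_0 = 0$.
Let $\pi: W^{[2]}\to W^{[1]}$ be the restriction of functionals from $W^{***}$ to $W^*$.
A second application of Lemma \ref{ext}(a), this time on $W^{**}$, gives the case $j = 1$ of
\begin{equation}
\label{rec}
\hat\tau_n^{[j+1]}\ =\ \max\{\hat\tau_n^{[j]}\circ\pi^{[j-1]},\ \tau_n^{[j]}\circ Q^{[j]}\} \qquad (j\geq 1),
\end{equation}
and the other cases follow by Remark \ref{calc}(a).
Taking upper limits in $n$ and using induction on $j$, we get $\hat\lambda_{j+1} = \lambda_j\circ Q^{[j]}$ for $0\leq j\leq m$.
This proves (i) for $m+1$, with $\hat\zeta := \zeta Q^{[m]}$.

If $\iota: W\to W^{**}$ is the canonical map, then $\ker Q^{**} = \iota^{**}(W^{**})$ and $\pi\iota^{**} = \id$.
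Hence $W^{[2]} = \ker Q^{**}\oplus\ker\pi$.
As $Q^{**}$ is surjective, there is an operator $R: Y^{**}\to W^{[2]}$ with $Q^{**}R = \id$ and $\pi R = 0$.
Put $\hat\xi := R^{[m]}\xi$.
Then $Q^{[m+1]}\hat\xi = \xi$ and $\pi^{[m]}\hat\xi = 0$.
Thus $\hat\zeta^{**}\hat\xi = \id_F$, and \eqref{rec} with $j = m+1$ shows that $\hat\tau_n^{[m+2]}\circ\hat\xi = 0$.
\end{prf}

\begin{prop}
\label{block}
Let $m\geq 0$ and $\nu < c < 1$.
There is a separable Banach space $W$ with an exhaustion such that $s_j = \|\cdot\|$ for $j\leq m$, $s_j\geq c\|\cdot\|$ for all $j$, and there is a $c$-small operator on $W^{[m+1]}$.
If $m\geq 1$, then $W^{**}$ is separable.
\end{prop}
\begin{prf}
Take $(W,(\tau_n),\zeta,\xi)$ from Lemma \ref{tower}.
Let $\|\cdot\|_0$ be a positive multiple of the given norm, so small that $\|\xi u\|_0\leq c\|u\|$ $(u\in F)$.
Put $\tau := \sup_n\tau_n$.
By Lemma \ref{ext}(a) and induction, $\tau^{[j]} = \sup_n\tau_n^{[j]}$ for $j\leq m$, and
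$$\tau^{[m+1]}\ =\ \max\{\sup\nolimits_n\tau_n^{[m+1]}, \|\zeta^{**}(\cdot)\|\}.$$
Give $W$ the equivalent norm $\|\cdot\| := \max\{\|\cdot\|_0,\tau\}$ and the exhaustion
$$\sigma_n\ :=\ \max\{\|\cdot\|_0, c\tau, \tau_1,\dots,\tau_n\}.$$
Then $s_j = \max\{\|\cdot\|_0, c\tau^{[j]}, \sup_n\tau_n^{[j]}\}$, which proves the assertions about $s_j$.

On $W^{[m+1]}$, the norm is $\max\{\|\zeta^{**}(\cdot)\|, r\}$, where $r := \max\{\|\cdot\|_0, \sup_n\tau_n^{[m+1]}\}$.
By Lemma \ref{tower}(ii),
$$r(\xi u)\leq c\|u\|, \qquad s_{m+1}(\xi u) = c\|u\|, \qquad \|\xi u\| = \|u\| \qquad (u\in F).$$
Hence $S := \xi A\zeta^{**}$ is a weak$^*$-continuous finite rank operator of norm one, with $s_{m+1}(Sw)\leq c\|w\|$.
Since $\zeta^{**}S = A\zeta^{**}$, we have $\|\id + tS\|\leq \max\{\|\id + tA\|, 1 + c|t|\}$, and \eqref{lumer} gives $v(S)\leq c$.
\end{prf}

Exhaustions are well behaved under $\ell_2$-sums, which allows us to treat all the duals simultaneously.

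\begin{cor}
\label{sum}
Let $(c_m)_{m\geq 0}$ be a non-increasing sequence in $[\nu,1]$.
There is a separable Banach space $W$ with an exhaustion such that, for every $m\geq 0$, one has $s_{m+1}\geq c_m\|\cdot\|$ and there is a $c$-small operator on $W^{[m+1]}$ for every rational $c\in (c_m,1)$.
If $c_0 = 1$, then $W^{**}$ is separable.
\end{cor}
\begin{prf}
For each pair $(m,c)$ with $c\in (c_m,1)$ rational, take the space given by Proposition \ref{block}.
Add countably many copies of $\K$ with the constant exhaustion, and list all these spaces as $W_k$ $(k\in \N)$, with exhaustions $(\sigma_{k,n})_n$.
On their $\ell_2$-sum $W$, the seminorms
$$\sigma_n(w)\ :=\ \Big(\sum\nolimits_{k\leq n}\sigma_{k,n}(w_k)^2\Big)^{1/2}$$
form an exhaustion.
The space $W^{[j]}$ is the $\ell_2$-sum of the $W_k^{[j]}$, and $s_j$ is the $\ell_2$-sum of the corresponding seminorms of the summands.
On the summand associated with $(m',c)$, the seminorm $s_{m+1}$ is the norm if $m' > m$, and it is at least $c\|\cdot\|\geq c_m\|\cdot\|$ if $m'\leq m$.
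Thus $s_{m+1}\geq c_m\|\cdot\|$.
A $c$-small operator on one summand, extended by zero on the others, is $c$-small by \eqref{lumer}.
Finally, if $c_0 = 1$, then no pair has $m = 0$, so every $W_k^{**}$ is separable.
\end{prf}

\section{Applications}

\subsection{The numerical indices of the iterated duals}

\begin{thm}
\label{main}
For a sequence $(a_k)_{k\geq 0}$ of real numbers, the following statements are equivalent.

\smnoind
(i) $1\geq a_0\geq a_1\geq a_2\geq \cdots\geq \nu$.

\smnoind
(ii) There is a separable Banach space $X$ over $\K$ with $n(X^{(k)}) = a_k$ for all $k\geq 0$.

\smnoind
(iii) There is a Banach space $X$ over $\K$ with $n(X^{(k)}) = a_k$ for all $k\geq 0$.
\end{thm}
\begin{prf}
In view of \eqref{chain}, only (i)$\Rightarrow$(ii) needs a proof.
Apply Corollary \ref{sum} with $c_m = a_{2m+1}$, and then Theorem \ref{transfer}.
We obtain a separable space $X_1$ with $n(X_1) = 1$ and
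$$a_{2m+1}\ \leq\ n(X_1^{(2m+2)})\ \leq\ n(X_1^{(2m+1)})\ \leq\ a_{2m+1} \qquad (m\geq 0).$$

Next, let $W$ be given by Corollary \ref{sum} for the sequence $(1,a_2,a_4,\dots)$.
Then $W^{**}$ is separable and $s_1$ is its norm.
So $(\sigma_n^{[1]})$ is an exhaustion of $W^{**}$ by weak$^*$-lower semicontinuous seminorms.
Since $(W^{**})^{[m]} = W^{[m+1]}$, the last assertion of Theorem \ref{transfer} gives a separable space $X_2$ with $n(X_2^*) = 1$ and
$$a_{2m}\ \leq\ n((X_2^*)^{(2m)})\ \leq\ n((X_2^*)^{(2m-1)})\ \leq\ a_{2m} \qquad (m\geq 1).$$
Let $X_0$ be a two-dimensional space with $n(X_0) = a_0$.
The numerical indices of the successive duals of the three spaces are as follows:
$$\begin{array}{c|ccccccc}
k & 0 & 1 & 2 & 3 & 4 & 5 & \cdots\\
\hline
X_0 & a_0 & a_0 & a_0 & a_0 & a_0 & a_0 & \cdots\\
X_1 & 1 & a_1 & a_1 & a_3 & a_3 & a_5 & \cdots\\
X_2 & 1 & 1 & a_2 & a_2 & a_4 & a_4 & \cdots
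\end{array}$$
The numerical index of a finite $\ell_1$- or $\ell_\infty$-sum is the minimum of those of the summands (\cite[Proposition 1]{MP}).
Hence $X := X_0\oplus_\infty X_1\oplus_\infty X_2$ is as required.
\end{prf}

\begin{cor}
(a) For each $k\geq 0$, there is a separable Banach space $X$ with $n(X^{(k)}) = 1$ and $n(X^{(k+1)}) = \nu$.

\smnoind
(b) There is a separable Banach space for which all the inequalities in \eqref{chain} are strict.
\end{cor}

\subsection{Renormings of non-reflexive spaces}

The spaces built in Theorem \ref{transfer} contain $c_0$, so they say nothing about the Radon--Nikod\'ym property.
If we are content with geometric unitaries that are almost strict, however, one drop can be produced in any non-reflexive space.
In what follows, a bounded set $H\subseteq X^*$ is \emph{norming} if $\sup_{h\in H}|h(\cdot)|$ is an equivalent norm on $X$.

\begin{thm}
\label{renorm}
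Let $X$ be a non-reflexive Banach space and let $0 < \epsilon < 1/4$.
There is an equivalent norm on $X$ under which $n(X)\geq 1 - 4\epsilon$ and $n(X^*)\leq 1/\re$.
\end{thm}
\begin{prf}
The space $X$ contains a bounded sequence without weak cluster points, and this has a basic subsequence (see \cite[Theorem 1.5.6]{AK}).
The even terms of that subsequence span a closed separable non-reflexive subspace $X_0$ of infinite codimension.
Fix $\xi\in X_0^{**}\setminus X_0$, regarded as an element of $X^{**}$.
Choose $x_1\in X$ and $u\in X_0^\bot$ with $u(x_1) = 1$, and put $X_1 := X_0 + \K x_1$.

For $x\in X_0$, the supremum of $|f(x)|$ over the unit ball of $\ker\xi\subseteq X_0^*$ equals $\dist(x,\K\xi)$.
This is an equivalent norm on $X_0$, because $X_0$ is closed in $X_0^{**}$ and $\xi\notin X_0$.
By separability and the Hahn--Banach theorem, there is a bounded countable set $H\subseteq X^*$ whose restriction to $X_0$ is norming and which satisfies $\xi(f) = f(x_1) = 0$ $(f\in H)$.
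Set
$$q(x) := \sup\nolimits_{f\in H}|f(x)| \qquad {\rm and} \qquad p(x) := \Phi(u(x),q(x)) \qquad (x\in X).$$
Then $p$ restricts to an equivalent norm on $X_1$, and $q^{[1]}(\xi) > 0$.

Apply Lemma \ref{system} of the appendix to $X/X_1$, and lift the vectors to $X$.
We obtain bounded families $(z_\gamma)$ in $X$ and $(g_\gamma)$ in $X_1^\bot$, indexed by $\Gamma\sqcup\N$.
Multiplying $H$ and $u$ by a small positive number and dividing $x_1$ by it, we may assume that $p(z_\gamma)\leq \epsilon$ for all $\gamma$.
We then normalize $\xi$ so that $q^{[1]}(\xi) = 1$.

Consider the functionals $\re^{-|t|/\re}(f + tu)$, where $f\in H$ and $t$ runs through a countable dense subset of $\K$.
List them as $(d_n)$, each one occurring infinitely often.
Then $\sup_n|d_n| = \limsup_n|d_n| = p$ and $\xi(d_n) = 0$.
Put $h_\gamma := g_\gamma$ $(\gamma\in \Gamma)$, $h_n := g_n + d_n$ $(n\in \N)$ and
$$\tn{x}\ :=\ \sup\{|h_\gamma(x)|: \gamma\in \Gamma\sqcup\N\}.$$
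Since $(g_n)_{n\in \N}$ is weak$^*$-null, we have $\limsup_n|h_n| = p$.
Thus $\tn{\cdot}$ dominates both $p$ and a positive multiple of $\dist(\cdot,X_1)$, so it is an equivalent norm.
We use this norm from now on.

For all indices, $|h_\gamma(z_{\gamma'}) - \delta_{\gamma,\gamma'}|\leq 2\epsilon$.
Apply Proposition \ref{unit}(b) with the seminorm $\sup_{\gamma'\neq\gamma}|h_{\gamma'}|$, the vector $\chi = z_\gamma/h_\gamma(z_\gamma)$ and $\rho = 2\epsilon/(1-2\epsilon)$.
This gives $n(X^*;h_\gamma)\geq 1 - 4\epsilon$, and so $n(X)\geq 1 - 4\epsilon$ by Proposition \ref{unit}(a).

By Lemma \ref{ext}(a), the norm of $X^{**}$ is $\max\{r, p^{[1]}\}$, where
$$r(z)\ :=\ \max\big\{(\sup\nolimits_{\gamma\in\Gamma}|g_\gamma|)^{[1]}(z),\ \sup\nolimits_n|z(h_n)|\big\}.$$
As $\xi\in X_0^{\bot\bot}$ and $\xi(d_n) = 0$, we have $r(\xi) = 0$ and $\xi(u) = 0$.
Moreover, $p^{[1]}(z) = \Phi(z(u), q^{[1]}(z))$, because the bidual of the $\Phi$-sum of two spaces is the $\Phi$-sum of their biduals.
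Define $S\in \CL(X^*)$ by $Sf := \xi(f)u$, so that $S^*z = z(u)\xi$.
For $t\in \K$, we have $r(z + tS^*z) = r(z)$ and, by \eqref{shear},
$$p^{[1]}(z + tS^*z)\ \leq\ \Phi\big(z(u), q^{[1]}(z) + |t||z(u)|\big)\ \leq\ \re^{|t|/\re}p^{[1]}(z).$$
Hence $\|\id + tS\|\leq \re^{|t|/\re}$, and $v(S)\leq 1/\re$.
On the other hand, $S^*x_1 = \xi$ and $\tn{x_1} = \tn{\xi} = 1$.
Therefore $\|S\|\geq 1$ and $n(X^*)\leq 1/\re$.
\end{prf}

\begin{cor}
(a) A non-zero Banach space $X$ is reflexive if and only if $n(X) = n(X^*)$ under every equivalent norm.

\smnoind
(b) There is a separable Banach space $X$ with the Radon--Nikod\'ym property which is the unique isometric predual of $X^*$ and satisfies $n(X^*) < n(X)$.
Hence Problems I, II and III have negative answers over both fields.
\end{cor}
\begin{prf}
(a) This follows from \eqref{chain} and Theorem \ref{renorm}.

\smnoind
(b) Apply Theorem \ref{renorm} to $\ell_1$ with $\epsilon = 1/8$.
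The Radon--Nikod\'ym property is an isomorphic invariant, and every space with this property is the unique isometric predual of its dual (see \cite{God}).
\end{prf}

\begin{rem}
\rm
One cannot replace $1 - 4\epsilon$ by $1$ in Theorem \ref{renorm}, because of the result of \cite[Proposition 4.1]{BKMW} on the Radon--Nikod\'ym property quoted in the introduction.
In the complex case, $1/\re$ is the least possible value of $n(X^*)$, so both estimates are optimal.
We do not claim that $1/\re$ is optimal in the real case.
\end{rem}

\appendix\section{Appendix: almost biorthogonal norming systems}

Partington \cite{Par} showed that every Banach space can be renormed to have property $\beta$.
The following lemma is a variant of his result, in which the constant is arbitrarily small and a weak$^*$-null sequence is kept in reserve.

\begin{lem}
\label{system}
Let $Z$ be an infinite-dimensional Banach space and $\epsilon > 0$.
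There are a set $\Gamma$ and bounded families $(z_\gamma)$ in $Z$ and $(g_\gamma)$ in $Z^*$, indexed by $\Gamma\sqcup\N$, such that $\{g_\gamma: \gamma\in \Gamma\}$ is norming, $(g_n)_{n\in \N}$ is weak$^*$-null, and
$$|g_\gamma(z_{\gamma'}) - \delta_{\gamma,\gamma'}|\ \leq\ \epsilon \qquad (\gamma,\gamma'\in \Gamma\sqcup\N).$$
\end{lem}
\begin{prf}
Choose $0 < \eta < 1/3$ and $r\in \N$ with $8\eta + 1/r\leq \epsilon$.
By the Josefson--Nissenzweig theorem (see \cite[Chapter XII]{Die}), there is a weak$^*$-null sequence $(\varphi_n)$ of norm one functionals on $Z$.
Take $y_n\in Z$ with $\|y_n\|\leq 2$ and $\varphi_n(y_n) = 1$.
By a diagonal argument, we may assume that $\lim_m\varphi_n(y_m)$ exists for every $n$.
After passing to a further subsequence, we have
$$|\varphi_n(y_m)|\leq \eta \quad (m < n), \qquad |\varphi_n(y_m - y_{m'})|\leq \eta \quad (m,m' > n).$$
The functionals $f_n := \varphi_{2n}$ and the vectors $z_n := y_{2n} - y_{2n-1}$ then satisfy
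\begin{equation}
\label{bi}
\|f_\alpha\|\leq 3, \qquad \|z_\alpha\|\leq 4, \qquad |f_\alpha(z_{\alpha'}) - \delta_{\alpha,\alpha'}|\leq 2\eta.
\end{equation}

Let $\kappa$ be the least cardinality of a norming subset of $Z^*$, which is infinite.
If $\kappa$ is uncountable, we extend the system to length $\kappa$, keeping \eqref{bi}.
Let $\alpha < \kappa$ be infinite, and let $Z_\alpha$ be the closed span of the vectors chosen before stage $\alpha$.
There is a subset $H$ of the unit ball of $Z^*$ with $|H|\leq |\alpha|$ and $\sup_{h\in H}|h(y)| = \|y\|$ $(y\in Z_\alpha)$.
The bounded set $H\cup\{f_{\alpha'}: \alpha' < \alpha\}$ is not norming, so all its members have modulus at most $\eta$ at some norm one vector $z_\alpha$.
For $y\in Z_\alpha$,
$$\|z_\alpha - y\|\ \geq\ \max\{1 - \|y\|, \|y\| - \eta\}\ \geq\ 1/3.$$
Hence there is $f_\alpha\in Z_\alpha^\bot$ with $f_\alpha(z_\alpha) = 1$ and $\|f_\alpha\|\leq 3$, which completes the inductive step.

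In either case, reserve every second term of the initial sequence, reindex these terms by $\N$, and put $g_n := f_n$ for them.
Let $\Delta$ be a norming subset of the unit ball of $Z^*$ with $|\Delta| = \kappa$.
Reindex the remaining $\kappa$ terms by $\Gamma := \Delta\times\{1,\dots,r\}$, and set
$$g_{d,i}\ :=\ f_{d,i} - \frac{1}{r}\sum_{l=1}^r f_{d,l} + \eta d \qquad ((d,i)\in \Gamma).$$
The average of $g_{d,1},\dots,g_{d,r}$ is $\eta d$, so these functionals form a norming set.
By \eqref{bi}, $|g_\gamma(z_{\gamma'}) - \delta_{\gamma,\gamma'}|\leq 2\eta + (1/r + 2\eta) + 4\eta\leq \epsilon$.
\end{prf}

The following consequence was obtained in \cite{FMP} for spaces with a long biorthogonal system.
Lemma \ref{system} removes that hypothesis.

\begin{thm}
Let $X$ be a Banach space of dimension greater than one and let $a\in [\nu,1)$.
Then $X$ has an equivalent norm with numerical index $a$.
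\end{thm}
\begin{prf}
The numerical indices of the equivalent norms on $X$ form an interval containing $\nu$ (\cite[Propositions 1 and 2]{FMP}).
If $X$ has finite dimension $d$, this interval contains $n(\ell_\infty^d) = 1$.
Otherwise, take the system of Lemma \ref{system} with $\epsilon < 1/2$.
By Proposition \ref{unit} with $\rho = \epsilon/(1-\epsilon)$, the norm $\sup_{\gamma\in\Gamma}|g_\gamma(\cdot)|$ has numerical index at least $1 - 2\epsilon$.
\end{prf}

\end{document}
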